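\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\Sexp}[1]{\Sigma^{\mathrm{EXP}}_{#1}}
\newcommand{\Sbit}[1]{\Sigma^{\mathrm{bit}}_{#1}}
\newcommand{\Sreal}[1]{\Sigma^{\mathrm{real}}_{#1}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{The Complexity of Almost-Sure Acceptance\\ for Parity Tree Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that deciding whether a nondeterministic parity tree automaton with $d$ priorities accepts a random tree with positive probability is hard for level $d$ of the exponential hierarchy. For $d\ge2$, so is distinguishing probability $0$ from probability $1$. These problems are in fact hard for exponential-time machines with exact real arithmetic that make $d$ alternating rounds of Boolean guesses, and they can be solved by the same machines with $d$ rounds of real guesses. The previous bounds were EXPTIME-hardness and membership in 2-EXPSPACE.
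\end{abstract}

\section{Introduction}

{\em Parity tree automata} are finite automata that run on infinite labelled binary trees. They recognize exactly the sets of trees definable in monadic second-order logic (\cite{Rab69,EJ91}), and they underlie the standard algorithms for branching-time logics. When the tree is produced by a stochastic process, for example by a randomized program that spawns independent threads, it is natural to ask for the {\em probability} that the automaton accepts it. In the basic setting every node receives an independent, uniformly random letter. We write $\mu(\A)$ for the probability that an automaton $\A$ accepts such a tree. The more general setting of trees generated by a multi-type branching process reduces to this one (\cite{NPS20}). The {\em quantitative} problem is to compare $\mu(\A)$ with a given rational number. The {\em qualitative} problems are to decide whether $\mu(\A)>0$ and whether $\mu(\A)=1$.

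Niwi\'nski, Parys and Skrzypczak \cite{NPS23} proved that these problems are decidable, in doubly exponential space. Their complexity has remained open. The best lower bound that we know of is EXPTIME-hardness, which is inherited from the universality problem (\cite{Sei90,PS20}). In particular, it was not known whether ``almost every tree is accepted'' is any harder to decide than ``every tree is accepted''. For nondeterministic B\"uchi automata on infinite {\em words}, almost-sure acceptance and universality are both PSPACE-complete (see \cite{CY95}).

We show that on trees the probabilistic problem is much harder, and that each additional priority costs one quantifier alternation. Our main result is that, for nondeterministic automata with priorities $0,\ldots,d-1$ over a two-letter alphabet, deciding whether $\mu(\A)>0$ is hard for $\Sexp{d}$, level $d$ of the (weak) exponential hierarchy. Thus the problem is NEXPTIME-hard already for safety automata, which have no acceptance condition at all. For $d\ge2$, starting with B\"uchi automata, it is $\Sexp{d}$-hard even to distinguish $\mu(\A)=0$ from $\mu(\A)=1$. The same bound therefore holds for almost-sure acceptance, and for approximating $\mu(\A)$ within any error smaller than $1/2$. With an unrestricted number of priorities these problems are hard for AEXP(poly), alternating exponential time with polynomially many alternations. Universality, by contrast, is in EXPTIME for any number of priorities.

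The lower bound holds for a class $\Sbit{d}\supseteq\Sexp{d}$, in which $d$ alternating blocks of Boolean guesses are followed by an exponentially long computation with exact, unit-cost arithmetic. We complement it with an upper bound at the same level: the quantitative problem, even for alternating automata, lies in the class $\Sreal{d}$, whose definition differs only in that the guesses are real numbers. This determines the time scale and the number of alternations. It is not a completeness theorem, because it is not known whether real guesses are more powerful than Boolean ones. A matching bound inside the ordinary exponential hierarchy would require progress on exact numerical computation, since already $\Sbit{1}$ contains the succinct version of PosSLP, the problem of deciding the sign of an integer given by an arithmetic circuit (\cite{ABKM09}).

The proof of the lower bound has two parts. First we encode a quantified sentence by a monotone system of just $d$ polynomial equations over $[0,1]$. The binary expansion of variable $i$ records the first $i+1$ blocks of guesses. A greatest fixed point performs an existential search over the last of these blocks, and a least fixed point performs a universal one. The polynomials are given by circuits of exponential size. In the second part we make a nondeterministic automaton of polynomial size evaluate these circuits, on the rare occasions when the random labels happen to spell out the right formula. The difficulty is that the automaton can verify that the spelling is wrong, but cannot verify that it is right. Its acceptance probability therefore contains an unwanted term, vastly larger than the term we want. We arrange for the unwanted term to be cancelled exactly by another event that the automaton can verify.

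\medskip

\noindent {\bf Related Work.}
Gogacz, Michalewski, Mio and Skrzypczak \cite{GMMS17} showed that regular tree languages are measurable. Chen, Dr\"ager and Kiefer \cite{CDK12} treated deterministic automata, for which the qualitative problems are in P and the quantitative problem is in PSPACE. Michalewski and Mio \cite{MM15} computed $\mu(\A)$ for the larger class of game automata, using the nested fixed point equations of \cite{Mio12}. The first part of our proof shows that for game automata the qualitative problems are already PSPACE-hard. Przyby{\l}ko and Skrzypczak \cite{PS20} gave an algorithm for safety automata. Niwi\'nski, Przyby{\l}ko and Skrzypczak \cite{NPS20} handled weak alternating automata, by a sentence over the reals of exponential size with a constant number of alternations. The general algorithm of \cite{NPS23} also ends with a sentence over the reals, obtained from a ``unary $\mu$-calculus''.

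Like \cite{PS20,NPS20,NPS23}, our upper bound works with distributions on sets of states. To control the number of alternations we use the invariant recursive tree processes of Aldous and Bandyopadhyay \cite{AB05}, which were applied to tree automata in \cite{JPS20}. The lower bound uses several known techniques. The simulation of subtraction by a monotone circuit, at the price of a tiny factor, follows an idea of Hrube\v{s} \cite{Hru20}. Amplification by iterated majority goes back to von Neumann and to Moore and Shannon \cite{MS56}, and the passage to succinct circuits is as in \cite{PY86}. The step from positive probability to probability $1$ is the ``queen and workers'' argument used in \cite{EMSY19}. Arithmetic circuits were earlier embedded in probabilistic models in the PosSLP-hardness proof for recursive Markov chains \cite{EY09}. Boolean guesses for real machines were studied in \cite{CM96}, and nondeterministic exponential time over the reals in \cite{BDLZ24}.

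\medskip

\noindent{\bf Organization of the paper.}

Section 2 contains the definitions and the known facts that we use. Section 3 relates probabilities on random trees to nested fixed points over $[0,1]$. Section 4 encodes quantified sentences by such fixed points. Section 5 proves the lower bounds, and Section 6 the upper bound.

\section{Background}

We use nested fixed points both for sets of positions in a game and for probabilities, so we define them for arbitrary complete lattices. For a tuple $x=(x_0,\ldots,x_{d-1})$ we write $x_{<i}$ for $(x_0,\ldots,x_{i-1})$.

\begin{definition}
Let $L=L_0\times\cdots\times L_{d-1}$ be a product of complete lattices. A \textbf{monotone system} $P$ consists of monotone maps $P_i:L\to L_i$. Let $\Sol_d(x)=x$, and for $i=d-1,\ldots,0$ let $\Sol_i(x_{<i})=\Sol_{i+1}(x_{<i},y^*)$, where $y^*$ is the greatest (if $i$ is even) or least (if $i$ is odd) fixed point of the map
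\[ y\mapsto P_i(\Sol_{i+1}(x_{<i},y)). \]
The point $\Sol_0\in L$ is the \textbf{nested solution} of $P$.
\end{definition}

By induction and the Knaster--Tarski theorem, each $\Sol_i$ is well defined and monotone. The point $x=\Sol_i(x_{<i})$ satisfies $x_j=P_j(x)$ for all $j\ge i$.

\begin{definition}
A \textbf{parity game} has a countable set of positions. Each position has a priority in $\{0,\ldots,d-1\}$, finitely many successors, and a monotone Boolean function of these successors. At a position, Eve picks a set of successors that satisfies the function, and Adam moves to a member of this set. A player who cannot move loses. Eve wins an infinite play iff the least priority that occurs infinitely often is even.
\end{definition}

A {\em valuation} $X$ assigns a bit to every position, and $X_i$ denotes its restriction to the positions of priority $i$. Let $\Gamma_i(X)$ assign to each position of priority $i$ the value of its function under $X$. The maps $\Gamma_i$ form a monotone system.

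\begin{proposition}[see \cite{EJ91,AN01}]\label{prop:game}
The nested solution of $\Gamma$ is $1$ exactly at the positions from which Eve wins. Likewise, $\Sol_i(X_{<i})$ is Eve's winning region in the game that stops at positions of priority less than $i$, with the winner there given by $X_{<i}$.
\end{proposition}

In particular, the value of $\Sol_i$ at a position depends only on the part of the game, and of $X_{<i}$, that is reachable from that position.

\begin{definition}
A \textbf{tree} over a finite alphabet $\Sigma$ is a map $t:\{0,1\}^*\to\Sigma$. An \textbf{alternating parity automaton with $d$ priorities} has a finite set $Q$ of states, an initial state $q_I$, a priority in $\{0,\ldots,d-1\}$ for each state, and for each $q\in Q$ and $a\in\Sigma$ a positive Boolean formula $\mathrm{tr}(q,a)$ over the atoms $\{0,1\}\times Q$. Its \textbf{acceptance game} on $t$ has a position $(u,q)$ for each node $u$ and state $q$. This position has the priority of $q$ and the function $\mathrm{tr}(q,t(u))$, in which an atom $(e,q')$ stands for $(ue,q')$. The automaton \textbf{accepts} $t$ if Eve wins from the root in state $q_I$.
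\end{definition}

An automaton is {\em nondeterministic} if each $\mathrm{tr}(q,a)$ is a possibly empty disjunction of terms $(0,q')\wedge(1,q'')$. A strategy of Eve is then a {\em run}, which places one state on each node. A {\em safety} automaton is a nondeterministic automaton with $d=1$. In a {\em game automaton} each $\mathrm{tr}(q,a)$ is true, false, $(0,q')\wedge(1,q'')$ or $(0,q')\vee(1,q'')$. We write $\top$ for a state of priority $0$ that accepts all trees.

Regular tree languages are universally measurable \cite{GMMS17}. Each event below of the form ``Eve wins from a given position'' is the preimage of a regular language under a Borel map, which unfolds the game into a binary tree. All these events are thus measurable. In particular, the probability $\mu(\A)$ that $\A$ accepts a tree with independent uniform labels is well defined.

\begin{definition}
An \textbf{arithmetic circuit} has real inputs, the constants $1$ and $\frac12$, and gates $+,-,\times$. A \textbf{test circuit} has real inputs, the constant $1$, gates $+,-,\times$, and test gates, which return $1$ on a positive argument and $0$ otherwise; its output is a test gate. A \textbf{monotone circuit} has inputs in $[0,1]$, the constants $0$ and $1$, and the gates
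\[ x\wedge y=xy,\qquad x\vee y=x+y-xy,\qquad \avg(x,y)=(x+y)/2. \]
\end{definition}

All circuits are acyclic. A monotone circuit $F$ has a probabilistic reading. Unfold it into a formula, give every occurrence of an input $z_j$ an independent bit that is $1$ with probability $z_j$, and let every occurrence of $\avg$ select one of its arguments by a fair coin. Then the formula is true with probability $F(z)$.

\begin{definition}
A language is in $\Sbit{d}$ (respectively, $\Sreal{d}$) if from a word $w$ one can compute, in time $2^{\poly(|w|)}$, a test circuit $C$ with $d$ blocks of inputs such that $w$ is in the language iff
\begin{equation}\label{eq:sentence}
\exists y_0\,\forall y_1\,\exists y_2\cdots\ \ C(y_0,\ldots,y_{d-1})=1,
\end{equation}
where the $y_i$ range over Boolean (respectively, real) vectors. The classes $\Sbit{\poly}$ and $\Sreal{\poly}$ are obtained by letting $d$ be a polynomial in $|w|$.
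\end{definition}

With Boolean circuits in place of test circuits, the first variant defines $\Sexp{d}$ and AEXP(poly). Hence $\Sexp{d}\subseteq\Sbit{d}\subseteq\Sreal{d}$, where $\Sexp{1}$ is NEXPTIME. All these classes are contained in EXPSPACE, by the parallel decision procedure of \cite{Ren92}. Hardness always refers to polynomial-time many-one reductions.

\section{Random parity games and nested fixed points}

The automata that we construct will turn a random tree into a parity game generated by a branching process. In this section we express the probability of winning such a game as a nested solution over $[0,1]$.

A {\em branching system} has types $0,\ldots,d-1$, and for each type a probability distribution on a countable set of {\em rules}. A rule is a finite list of children, each with a type, and a monotone Boolean function of these children. Starting from a root, every object independently draws a rule for its type. The resulting family tree is a parity game, in which the priority of an object is its type.

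For $z\in[0,1]^d$, let $P_i(z)$ be the probability that the function of a random rule of type $i$ is true, when each child of type $j$ is independently true with probability $z_j$. This defines a monotone system $P$ on $[0,1]^d$. The next theorem is a variant, for countably many rules, of a result of Mio \cite{Mio12}. We give a direct proof, using the extension argument of \cite{AB05}.

\begin{theorem}\label{thm:branching}
The probability that Eve wins from a root of type $j$ is coordinate $j$ of the nested solution of $P$.
\end{theorem}

\begin{proof}
We prove the following statement by downward induction on $i$. The theorem is the case $i=0$.
\begin{itemize}
\item[$(*)_i$] Fix $z_{<i}$. Cut the family tree at the objects of types less than $i$, and declare each such object of type $k$ won by Eve independently with probability $z_k$. Then Eve wins from a root of type $j$ with probability $\Sol_i(z_{<i})_j$.
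\end{itemize}
For $i=d$ the tree is cut at the root, and there is nothing to prove. Assume $(*)_{i+1}$, and let $f(z)=P_i(\Sol_{i+1}(z_{<i},z))$. Let $w$ be the winning probability in $(*)_i$ for a root of type $i$.

The {\em piece} of an object $u$ of type $i$ is the subtree at $u$, cut at the next objects of types at most $i$, together with the declared bits at its leaves of types less than $i$. Its leaves of type $i$ form the next {\em generation}. For an assignment $\xi$ of bits to the objects of type $i$, let $\Phi(\xi)(u)=1$ iff Eve wins the piece of $u$ when its leaves of type $i$ are valued by $\xi$. By Proposition~\ref{prop:game}, Eve's winning region $\xi^*$ among the objects of type $i$ is the greatest ($i$ even) or least ($i$ odd) fixed point of $\Phi$.

Suppose that, given the piece of $u$, its leaves of type $i$ carry independent bits of mean $z$. By $(*)_{i+1}$, applied to the children of $u$, we have $\Phi(\xi)(u)=1$ with probability $f(z)$. The bits $\xi^*$ at these leaves depend on disjoint subtrees, so they satisfy the supposition with $z=w$. Hence $w=f(w)$.

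Now let $z$ be any fixed point of $f$. Generate the pieces of generations $0,\ldots,k-1$, give generation $k$ independent bits of mean $z$, and compute the bits of the earlier generations by $\Phi$. Since $f(z)=z$, the resulting laws are consistent as $k$ grows. Kolmogorov's extension theorem gives a random $\xi$, defined jointly with the tree, such that $\xi=\Phi(\xi)$ almost surely and the bit at the root has mean $z$. For even $i$ we get $\xi\le\xi^*$, so $z\le w$. For odd $i$ we get $z\ge w$ in the same way.

Thus $w$ is the required extremal fixed point of $f$, which proves $(*)_i$ for $j=i$. For a root of another type, replace the first objects of type $i$ by their bits $\xi^*$ and apply $(*)_{i+1}$ with $z_i=w$.
\end{proof}

\section{Encoding quantified sentences by nested fixed points}

In this section we are given a sentence (\ref{eq:sentence}) with Boolean quantifiers and an explicit test circuit. We construct, in polynomial time, monotone circuits whose nested solution reveals whether the sentence is true. We begin with two lemmas. The first removes the test gates, and the second lets a polynomial read the binary digits of its argument.

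\begin{lemma}\label{lem:gap}
From a test circuit $C(y)$ one can compute in polynomial time an arithmetic circuit $J(y,y')$, nonnegative on all real inputs, with the following properties for Boolean $y$. If $C(y)=1$, then $J(y,y')\le\frac14$ for some Boolean $y'$. If $C(y)=0$, then $J(y,y')\ge1$ for all Boolean $y'$.
\end{lemma}

\begin{proof}
Let $C$ have size $s$. Replace test gate $j$ by a new input $b_j$, and let $v_j(y,b)$ be the argument of that gate in the resulting circuit. On Boolean inputs, $u_j=(2b_j-1)(2v_j-1)$ is an odd integer with $|u_j|\le2^{2^{s+1}}$. By induction along the circuit, all $u_j$ are positive iff all $b_j$ are the correct values of the test gates.

For each $j$, add $s+2$ inputs that encode an integer $n_j\ge0$ in binary. The number $2^{-n_j}$ is the product of $1-x_k+x_k2^{-2^k}$ over the bits $x_k$ of $n_j$, so it has a small circuit. Let
\[ J=(1-b_{\mathrm{out}})^2+\sum_j\bigl(1-u_j2^{-n_j}\bigr)^{2s}. \]
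If $C(y)=1$, take the correct $b$ and $n_j=\lceil\log_2u_j\rceil$. Then $J\le s4^{-s}\le\frac14$. If $C(y)=0$, then either $b_{\mathrm{out}}=0$ or some $u_j$ is negative, and so $J\ge1$.
\end{proof}

For $b\in[0,1]^\ell$ let $g(b)=\sum_{j=1}^{\ell}b_j2^{-j}+2^{-\ell-1}$. For a string $s\in\{0,1\}^\ell$, the point $g(s)$ is the midpoint of the dyadic interval named by $s$. On strings of equal length, $g$ is increasing in the lexicographic order.

\begin{lemma}\label{lem:digits}
Let $\ell,r\ge1$ and $\delta=2^{-2^r}$. In time polynomial in $\ell+r$ one can construct arithmetic circuits for maps $\beta:[0,1]\to[0,1]^\ell$ and $\psi:[0,1]\to[0,\infty)$ with the following properties. Call $z$ \textbf{near} $s\in\{0,1\}^\ell$ if $|z-g(s)|\le\delta$ and $\|\beta(z)-s\|_\infty\le\delta$.
\begin{enumerate}[label=(\alph*)]
\item For every $s$, the point $g(s)$ is near $s$, and $\psi(g(s))\le\delta$.
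\item If $\psi(z)\le1/\delta$, then $z$ is near some $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\maj(x)=3x^2-2x^3$ is symmetric about $\frac12$ and moves each point of $[0,1]$ weakly towards the nearer endpoint. It multiplies the distance from $\frac12$ by at least $\frac54$ while that distance is at most $\frac13$, and it satisfies $3\maj(x)\le(3x)^2$. Let $\tau=\delta^44^{-\ell-1}$. It follows that for some $k=O(\ell+r)$ the iterate $\maj^k$ sends every point at distance at least $2^{-\ell-2}$ from $\frac12$ to within $\tau$ of the nearer endpoint. Define
\[ \rho_0=z,\qquad \beta_j=\maj^k(\rho_{j-1}),\qquad \rho_j=2\rho_{j-1}-\beta_j\qquad(1\le j\le\ell), \]
\[ \psi=\delta^{-3}\Bigl((2\rho_\ell-1)^2+\sum_j\beta_j(1-\beta_j)\Bigr). \]
Since $\beta_j$ lies between $\rho_{j-1}$ and the nearer endpoint, all $\rho_j$ and $\beta_j$ lie in $[0,1]$. Also, $z=g(\beta)+2^{-\ell-1}(2\rho_\ell-1)$.

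(a) Let $z=g(s)$. The exact remainders $\rho^\circ_j=g(s_{j+1}\cdots s_\ell)$ satisfy $\rho^\circ_j=2\rho^\circ_{j-1}-s_j$ and $\rho^\circ_\ell=\frac12$. For $j<\ell$, the number $\rho^\circ_j$ is at distance at least $2^{-\ell-1}$ from $\frac12$, on the side of $s_{j+1}$. As $2^\ell\tau\le2^{-\ell-2}$, induction gives $|\beta_j-s_j|\le\tau$ and $|\rho_j-\rho^\circ_j|\le(2^j-1)\tau$. Hence $\psi\le\delta^{-3}((2^{\ell+1}\tau)^2+\ell\tau)\le\delta$.

(b) If $\psi\le1/\delta$, then $|2\rho_\ell-1|\le\delta$, and each $\beta_j$ is within $2\delta^2\le\delta$ of a bit $s_j$. The identity for $z$ gives $|z-g(s)|\le(1-2^{-\ell})\delta+2^{-\ell-1}\delta\le\delta$.
\end{proof}

Our encoding prescribes only the direction in which each $P_i$ moves its own variable. This will leave the automaton free to move it by an extremely small amount. Let $\sigma_i=(-1)^i$. Call $0$ the {\em trivial value} of $z_i$ if $i$ is even, and $1$ if $i$ is odd.

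\begin{definition}
A monotone system $P$ on $[0,1]^d$ \textbf{follows} the functions $G_0,\ldots,G_{d-1}$ \textbf{with margin} $\gamma>0$ if for all $i$ and all $z\in[0,1]^d$:
\begin{enumerate}[label=(F\arabic*)]
\item if $\sigma_iG_i(z)\le0$ and $z_i$ is not the trivial value, then $\sigma_i(P_i(z)-z_i)<0$;
\item if $\sigma_iG_i(z)\ge\gamma$ and $\gamma\le z_i\le1-\gamma$, then $\sigma_i(P_i(z)-z_i)\ge0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:encode}
From a sentence (\ref{eq:sentence}) with Boolean quantifiers one can compute in polynomial time a power of two $\alpha>1$, written in binary, and arithmetic circuits for univariate polynomials $h_0,\ldots,h_{d-1}$, with the following property. Let
\[ G_i(z)=\alpha z_{i-1}+z_{i+1}+h_i(z_i),\qquad\mbox{where } z_{-1}=z_d=0. \]
If a monotone system follows $G$ with margin $\gamma=1/\alpha$, then coordinate $0$ of its nested solution is greater than $\frac12$ if the sentence is true, and equals $0$ if it is false.
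\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gap} to $C$ if the last quantifier is existential, and to the negation of $C$ otherwise. Append the new inputs to the last block, and pad all blocks to a common length $N$.

View the sentence as a game in which the move $y_i$ is made in round $i$. For $i\le d-1$, let $T(y_0,\ldots,y_{i-1})\in\{0,1\}$ be the truth value of the rest of the original sentence. Say that {\em the mover wins} in round $i$ if this value is $1$ and $i$ is even, or if it is $0$ and $i$ is odd. For $i<d-1$, a move $y_i$ is {\em winning} if $T(y_0,\ldots,y_i)$ is $1$ for even $i$, or $0$ for odd $i$. In the last round a move is winning if it gives $J\le\frac14$. In every round, the mover wins iff there is a winning move. If the mover does not win in the last round, then every move gives $J\ge1$.

A {\em digit} is a string of $N+1$ bits, consisting of a {\em flag} followed by a move. The functions $T$ and $J$ are applied to strings of digits by ignoring the flags. The variable $z_i$ will represent a string of $i+1$ digits. Let
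\[ \lambda=2^{-d(N+1)},\qquad \alpha=4/\lambda,\qquad \gamma=\lambda/4. \]
For strings of at most $d$ digits, the points $g(s)$ lie in $[\lambda/2,1-\lambda/2]$, and those of distinct strings of equal length are at least $\lambda$ apart.

For $b\in[0,1]^{(i+1)(N+1)}$, let $b^-$ consist of its first $i(N+1)$ coordinates, and let $c(b)$ be the next coordinate, which is the flag of the last digit. Let $e(b)=c(b)$ for even $i$, and $e(b)=1-c(b)$ for odd $i$. We think of $e(b)=1$ as the claim that the last move is winning. Define $H_i(b,x,x')=A_i(b,x)+D_i(b,x')$, where
\begin{align*}
A_i(b,x)&=\begin{cases}\sigma_i\alpha\,(x-g(b^-))+2(1-e(b))&\mbox{if } i>0,\\ -2(1-e(b))&\mbox{if } i=0,\end{cases}\\
D_i(b,x')&=\begin{cases}\sigma_i\,(x'-g(b))&\mbox{if } i<d-1,\\ \frac12-e(b)J(b)&\mbox{if } i=d-1.\end{cases}
\end{align*}
The term $A_i$ ties the earlier digits to those of the outer variable. The term $D_i$ reads the verdict on the last move.

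On the unit cube, $H_i\le\alpha+3$. A polynomial with a circuit of size $n$ has Lipschitz constant $2^{2^{O(n)}}$ on the unit cube, in the maximum norm. Let $\Lambda$ be such a bound for all the $H_i$. Choose a polynomially bounded $r$ such that $\delta=2^{-2^r}$ satisfies
\[ (\Lambda+1)\delta\le\gamma\qquad\mbox{and}\qquad 1/\delta\ge\alpha+3. \]
With $\beta$ and $\psi$ given by Lemma~\ref{lem:digits} for $\ell=(i+1)(N+1)$, let
\[ G_i(z)=\sigma_i\bigl(H_i(\beta(z_i),z_{i-1},z_{i+1})-\psi(z_i)\bigr). \]
As $\sigma_i^2=1$, this has the form required by the theorem. Let $P$ follow $G$ with margin $\gamma$.

\begin{claim}
Let $0\le i\le d-1$, let $s^*$ be a string of $i$ digits, and let $z_{<i}\in[0,1]^i$ satisfy $|z_{i-1}-g(s^*)|\le\delta$ if $i>0$. Let $z^*$ be coordinate $i$ of $\Sol_i(z_{<i})$. If $i=0$ and the sentence is false, then $z^*=0$. In all other cases, $z^*$ is near a string that extends $s^*$ by one digit with flag $T(s^*)$.
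\end{claim}

\begin{proof}
We use downward induction on $i$. For $z\in[0,1]$, let $f(z)$ and $S(z)$ be the values of $P_i$ and of $\sigma_iG_i$ at the point $\Sol_{i+1}(z_{<i},z)$.

Suppose that $z$ is near a string $s$ of $i+1$ digits. If $i<d-1$, then by induction coordinate $i+1$ of that point is within $\delta$ of $g(sb')$, for a digit $b'$ with flag $T(s)$. In this case put $D^\circ=\sigma_i(g(sb')-g(s))$. Since $g(sb')>g(s)$ iff the flag of $b'$ is $1$, the number $D^\circ$ is positive iff the last move of $s$ is winning, and $\lambda/2\le|D^\circ|\le\frac12$. If $i=d-1$, put $D^\circ=\frac12-e(s)J(s)$. In both cases, with $H^\circ=A_i(s,g(s^*))+D^\circ$, we have
\begin{equation}\label{eq:approx}
|S(z)+\psi(z)-H^\circ|\le\Lambda\delta.
\end{equation}
The definitions give the following bounds.
\begin{enumerate}[label=(\roman*)]
\item If $s^-=s^*$, $e(s)=1$, and the last move of $s$ is winning, then $H^\circ\ge2\gamma$.
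\item If $s^-=s^*$, $e(s)=1$, and the mover does not win after $s^*$, then $H^\circ\le-2\gamma$.
\item If $s^-=s^*$ and $e(s)=0$, then $H^\circ\ge\frac32$ for $i>0$, and $H^\circ\le-\frac32$ for $i=0$.
\item If $\sigma_i(g(s^-)-g(s^*))>0$, then $H^\circ\le-\alpha\lambda+2+\frac12=-\frac32$.
\end{enumerate}

Suppose that $z^*$ is not the trivial value. As $f(z^*)=z^*$, condition (F1) gives $S(z^*)>0$, so $\psi(z^*)\le\alpha+3\le1/\delta$. By Lemma~\ref{lem:digits}(b) and (\ref{eq:approx}),
\begin{equation}\label{eq:near}
z^* \mbox{ is near a string } s \mbox{ for which } H^\circ>-\gamma.
\end{equation}
If $i=0$ and the sentence is false, then (ii) and (iii) rule this out, and so $z^*=0$.

In the remaining cases choose a string $\hat s$ that extends $s^*$ by one digit. If the mover wins, take a winning move and $e(\hat s)=1$. Otherwise $i>0$, and we take any move and $e(\hat s)=0$. By (i) or (iii), Lemma~\ref{lem:digits}(a) and (\ref{eq:approx}),
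\[ S(g(\hat s))\ge2\gamma-(\Lambda+1)\delta\ge\gamma. \]
So (F2) gives $\sigma_i(f(g(\hat s))-g(\hat s))\ge0$. Since $z^*$ is the greatest fixed point of $f$ for even $i$ and the least for odd $i$, it follows that $\sigma_i(z^*-g(\hat s))\ge0$. In particular $z^*$ is not trivial, and (\ref{eq:near}) provides a string $s$.

As $\delta<\lambda$, we have $\sigma_i(g(s)-g(\hat s))\ge0$. Comparing the strings lexicographically, either (iv) applies, or $s^-=s^*$ and $e(s)\ge e(\hat s)$. The first alternative contradicts (\ref{eq:near}). If the mover wins, then $e(s)\ge e(\hat s)=1$. If not, then $e(s)=0$ by (ii). In both cases the last flag of $s$ is $T(s^*)$.
\end{proof}

Take $i=0$ in the claim. If the sentence is true, then $z^*$ is near a digit with flag $1$, so $z^*\ge\frac12+\frac\lambda2-\delta>\frac12$. This proves the theorem.
\end{proof}

The polynomials $h_i$ are far from monotone. The next lemma shows that a monotone circuit can nevertheless add a small multiple of $G_i$ to the identity, with no error.

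\begin{lemma}\label{lem:monotone}
For the functions $G_i$ of Theorem~\ref{thm:encode}, one can compute in polynomial time monotone circuits $F_i$ such that
\[ F_i(z)=z_i+\epsilon_i\,z_i(1-z_i)\,G_i(z), \]
where $\epsilon_i\ge2^{-2^{n}}$ for some $n$ that is polynomial in the size of the sentence.
\end{lemma}

\begin{proof}
Write $x=z_i$ and $K=\frac14+\frac x2$. Say that a polynomial $u(x)$ is {\em represented} if the circuit has gates that compute $K+u$ and $K-u$. The polynomials $0$, $\frac14$ and $\frac x4$ are represented, since
\begin{gather*}
K=\avg(\avg(0,1),x),\qquad K+\tfrac14=\avg(1,x),\qquad K-\tfrac14=\avg(0,x),\\
K+\tfrac x4=\avg(x,\avg(1,x)),\qquad K-\tfrac x4=\avg(0,\avg(1,x)).
\end{gather*}
If $u$ and $v$ are represented, then $-u$, $(u+v)/2$ and $uv$ can be represented with $O(1)$ further gates. For the product we use the identity
\[ K+uv=\tfrac14\Bigl[(K+u)(K+v)+(K-u)(K-v)+\bigl((K+u)\vee(K-v)\bigr)+\bigl((K-u)\vee(K+v)\bigr)\Bigr], \]
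and the same identity with $-v$ in place of $v$.

Go through an arithmetic circuit for $p=h_i/(8\alpha)$. For each gate $a$, computing $p_a$, we choose a constant $\epsilon_a>0$, represent $\epsilon_a$ and $\epsilon_ap_a$, and add a monotone gate with value $\epsilon_a$. For the input and the constants take $\epsilon_a=\frac14$. For a product of gates $a$ and $b$ take $\epsilon_a\epsilon_b$. For a sum or difference take $\epsilon_a\epsilon_b/2$, and represent $(\epsilon_b\cdot\epsilon_ap_a\pm\epsilon_a\cdot\epsilon_bp_b)/2$. If the circuit has $s$ gates, we end with a constant $\epsilon\ge2^{-3\cdot2^s}$ and with gates for $\epsilon$ and $K+\epsilon p$.

Let $m=\avg(z_{i-1},z_{i+1}/\alpha)$, which has a small monotone circuit. Then $4p+m=G_i/(2\alpha)$. We use the monotone functions
\[ U(v)=x\wedge(x\vee v)=x+x(1-x)(v-1),\qquad x\vee x\vee x=x+x(1-x)(2-x). \]
Since $4(K-1)+2(2-x)-1=0$, we obtain
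\[ F_i:=\tfrac18\bigl[4U(K+\epsilon p)+2(x\vee x\vee x)+U(\epsilon m)+x\bigr]=x+\tfrac{\epsilon}{8}\,x(1-x)(4p+m). \]
This is an average of eight gates, and it has the required form with $\epsilon_i=\epsilon/(16\alpha)$.
\end{proof}

The functions $F_i$ fix both endpoints of $[0,1]$. A small perturbation removes the unwanted one.

\begin{lemma}\label{lem:perturb}
Let $R$ be a monotone system on $[0,1]^d$ with $R_i(z)=z_i+c_iz_i^a(1-z_i)G_i(z)$, where $a\in\{1,2\}$ and $c_i>0$. Let $0<\eta<1$ satisfy $\eta\le c_i\gamma^4$ for all $i$. Put $P_i=(1-\eta)\wedge R_i$ for even $i$, and $P_i=\eta\vee R_i$ for odd $i$. Then $P$ follows $G$ with margin $\gamma$.
\end{lemma}

\begin{proof}
Under the hypothesis of (F1), we have $P_i\le(1-\eta)z_i<z_i$ for even $i$, and $P_i\ge\eta\vee z_i>z_i$ for odd $i$. Under the hypothesis of (F2), we have $\sigma_i(R_i-z_i)\ge c_i\gamma^4\ge\eta\ge|P_i-R_i|$.
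\end{proof}

\section{Lower bounds for nondeterministic automata}

We now apply Section 4 to sentences of exponential size. The monotone circuits are then too large to be written into the automaton, so we describe them succinctly.

The {\em kind} of a gate is one of $\wedge,\vee,\avg,0,1,z_0,\ldots,z_{d-1}$. The first three kinds are {\em binary}. We give the kinds distinct codes of $k=\lceil\log_2(d+5)\rceil\ge3$ bits. A {\em describer} of a monotone circuit is a Boolean circuit that maps the $m$-bit address of a gate to the code of its kind and to two addresses. For a binary gate these are the addresses of its arguments, and otherwise they are arbitrary. The output gate has address $0^m$.

\begin{lemma}\label{lem:succinct}
Suppose that a fixed algorithm, on input $w$, prints in time $2^{\poly(|w|)}$ a monotone circuit with polynomially many inputs. Then a describer of a monotone circuit for the same function can be computed from $w$ in polynomial time.
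\end{lemma}

\begin{proof}
Pad the circuit to $2^{p(|w|)}$ gates in topological order, with the output last, for a polynomial $p$. An {\em option} for gate $j$ is a kind together with, if the kind is binary, two earlier gates. We may assume that the algorithm is a one-tape machine that halts with one bit for each gate and option, in the cell whose address is the binary code of this pair. The bit says whether the gate uses the option.

Build the Cook--Levin tableau of the machine on $w$, with a gate for each time, cell, and possible content of the cell. The first row consists of constants. Each later gate is a disjunction of conjunctions of three gates in the previous row. This is a monotone circuit, since $\wedge$ and $\vee$ are the Boolean operations on $\{0,1\}$.

Now let $v_j$ be the $\vee$, over all options for gate $j$, of the $\wedge$ of the bit of the option and the result of applying the option to the earlier values $v_{j'}$. Exactly one of these bits is $1$. As $1\wedge x=x$, $0\wedge x=0$ and $0\vee x=x$ for all $x\in[0,1]$, the value $v_j$ is that of gate $j$. Write each long disjunction as a chain. The gates of the whole circuit are then indexed by tuples of polynomially long numbers, and their kinds and arguments are computable in polynomial time from $w$ and the index. This gives the describer.
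\end{proof}

The following lemma is the main step. It evaluates succinct circuits exactly, with a nondeterministic automaton of polynomial size. We write $\exp_3(n)=2^{2^{2^n}}$.

\begin{lemma}\label{lem:automaton}
Suppose we are given describers of monotone circuits $F_0,\ldots,F_{d-1}$ with inputs $z_0,\ldots,z_{d-1}$, and safety automata $\B_0,\B_1$ over $\{0,1\}$. One can construct in polynomial time a nondeterministic automaton $\A$ over $\{0,1\}$ with $d$ priorities such that $\mu(\A)$ is coordinate $0$ of the nested solution of the monotone system
\[ P_i=\begin{cases}\mu(\B_0)\wedge R_i&\mbox{for even } i,\\ \mu(\B_1)\vee R_i&\mbox{for odd } i,\end{cases}\qquad R_i(z)=z_i+\tfrac12\kappa_i\,z_i\,(F_i(z)-z_i). \]
Here $R$ is itself a monotone system on $[0,1]^d$. The constants $\kappa_i$ do not depend on $\B_0,\B_1$, and $\kappa_i\ge1/\exp_3(n)$ for some $n$ that is polynomial in the size of the describers.
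\end{lemma}

\begin{proof}
Fix $i$. Let $E$ be the describer of $F_i$, with $m$ inputs and $M$ wires in total (inputs and gates). We first explain how a part of the random tree is read as an annotated formula.

Let $\ell=k+1+M$. The {\em record} at a node $v$ is the string of labels of $v,v0,\ldots,v0^{\ell-1}$. It consists of a code of $k$ bits, a {\em coin}, and an {\em annotation} with one bit for each wire of $E$. The code gives the kind of the record, with unused codes read as the constant $0$. A record of binary kind has two child records, at $v0^\ell0$ and $v0^\ell1$. For a record of kind $z_j$, the node $v0^\ell$ is an {\em exit} of type $j$.

A record and its descendants form a {\em record tree}. A record has $6/2^k\le\frac34$ children on average, so almost surely the record tree at every node is finite. We ignore the remaining null set. Given bits at the exits, a record tree has a Boolean {\em value}: evaluate it as a formula, letting each $\avg$ record select a child by its coin.

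Call a record tree {\em valid} if the following constraints hold:
\begin{itemize}
\item in each annotation, the bit of every gate of $E$ is computed correctly from the bits of its arguments;
\item the input wires in the annotation of the root carry $0^m$;
\item the input wires of a left (right) child carry the first (second) address output in the annotation of its parent.
\end{itemize}
Call it {\em matched} if the code of every record equals the code output in its annotation. Call it {\em blank} if all its annotations are $0^M$.

The shape of a record tree is determined by its codes. For every shape, {\em whether or not it is the shape of $F_i$}, there is exactly one valid choice of annotations, obtained from the root downwards. There is also exactly one blank choice. Hence
\begin{equation}\label{eq:W}
\Pr[\mbox{valid}]=\Pr[\mbox{blank}]=:W.
\end{equation}
A record tree is valid and matched iff it is the unfolding of $F_i$, with the correct codes and annotations. The unfolding has at most $2^{2^m}$ nodes. So this event has a probability $\kappa_i\ge2^{-(k+M)2^{2^m}}$, and it puts no condition on the coins.

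The automaton has a {\em main state} $q_i$ of priority $i$ for each $i$, and $q_0$ is initial. Figure~\ref{fig:rule} gives the condition that it checks from $q_i$ at a node $u$. This condition is a monotone Boolean function of bits at finitely many exits. The automaton asserts that the bit at an exit of type $j$ is $1$ by placing $q_j$ there.

\begin{figure}[ht]
\begin{enumerate}
\item The nodes $u00$ and $u01$ are exits of type $i$. Let $Z_1$ and $Z_2$ be their bits.
\item The words valid, matched, blank and value refer to the record tree at $u10$. Its exits are the remaining exits of $u$.
\item If the label of $u$ is $0$, let
\[ \varphi=Z_1\wedge\bigl(\neg\mbox{valid}\ \vee\ (\neg\mbox{matched}\wedge Z_2)\ \vee\ (\mbox{matched}\wedge\mbox{value})\bigr). \]
\item If the label of $u$ is $1$, let $\varphi=Z_1\vee(\mbox{blank}\wedge Z_2)$.
\item If $i$ is even, require that $\varphi$ holds and $\B_0$ accepts the subtree at $u11$. If $i$ is odd, require that $\varphi$ holds or $\B_1$ accepts the subtree at $u11$.
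\end{enumerate}
\caption{The condition checked from the main state $q_i$ at a node $u$.}
\label{fig:rule}
\end{figure}

To check the condition, the automaton guesses a term of its disjunctive normal form, treating ``matched $\wedge$ value'' as a single requirement. Each term puts at most one requirement on each of the subtrees at $u00,u01,u10,u11$. Subtrees with no requirement receive the state $\top$. While reading a record, the automaton remembers its position in the record and the $k$ bits of the code. The four possible requirements on the record tree are checked as follows.
\begin{itemize}
\item {\em Not valid.} Validity is a conjunction of constraints, polynomially many per record, each on at most three bits of one record or of a parent and a child. The automaton guesses a path to a violated constraint and reads these bits.
\item {\em Not matched.} It guesses a path to a record whose two codes differ.
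\item {\em Blank.} It reads all records.
\item {\em Matched and value.} It reads all records and compares the two codes in each. It also marks some records as having to be true, starting with the root. A marked $\wedge$ marks both children, a marked $\vee$ marks a guessed child, and a marked $\avg$ marks the child selected by its coin. A marked $0$ has no transition, and a marked $z_j$ places $q_j$ on its exit.
\end{itemize}
Note that validity itself never has to be checked. These tests use polynomially many auxiliary states, to which we give priority $d-1$. The states of $\B_0$ and $\B_1$ keep priority $0$.

Regard the root as an object of type $0$, the exits of an object as its children, and the condition in Figure~\ref{fig:rule} as its function. This rule is determined by the labels outside the subtrees at the exits. Given those labels, the subtrees at the exits are independent uniformly random trees. We thus have the family tree of a branching system.

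The exits on which a run segment places main states satisfy the function. Conversely, every satisfying set of exits contains the set used by some run segment. A branch of a run either ends up in $\top$, $\B_0$ or $\B_1$, and is then accepting, or passes through infinitely many main states. In the latter case the auxiliary states do not affect the least priority that occurs infinitely often. So $\A$ accepts iff Eve wins on the family tree.

By Theorem~\ref{thm:branching}, it remains to show that $\varphi$ holds with probability $R_i(z)$ when the exits of type $j$ carry independent bits of mean $z_j$. This also shows that $R$ is a monotone system. Given that the record tree is valid and matched, its value is $1$ with probability $F_i(z)$. Splitting into the cases not valid, valid but not matched, and valid and matched, and using (\ref{eq:W}) for step 4, we obtain
\begin{align*}
\Pr[\varphi]&=\tfrac12z_i\bigl((1-W)+(W-\kappa_i)z_i+\kappa_iF_i(z)\bigr)+\tfrac12\bigl(z_i+(1-z_i)Wz_i\bigr)\\
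&=z_i+\tfrac12\kappa_iz_i(F_i(z)-z_i).\qedhere
\end{align*}
\end{proof}

The same construction supplies the very small constants needed for Lemma~\ref{lem:perturb}.

\begin{corollary}\label{cor:constants}
Let $\eta=1/\exp_3(n)$. Safety automata $\B_0$ and $\B_1$ with $\mu(\B_0)=1-\eta$ and $\mu(\B_1)=\eta$ can be constructed in time polynomial in $n$.
\end{corollary}

\begin{proof}
Starting from $\avg(0,1)$, a chain of $2^n$ steps $x\mapsto x\wedge x$ computes $\eta$, and a chain of $2^n$ steps $x\mapsto x\vee x$ computes $1-\eta$. Both chains have describers of size polynomial in $n$. Let $c$ be either constant. Apply Lemma~\ref{lem:automaton} with $d=1$, with $F_0=c$, and with two safety automata that accept every tree. The result is a safety automaton. Its measure is the greatest fixed point of $z\mapsto z+\frac12\kappa_0z(c-z)$, which is $c$.
\end{proof}

\begin{theorem}\label{thm:lower}
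Consider nondeterministic automata over $\{0,1\}$ with $d$ priorities.
\begin{enumerate}
\item For every $d\ge1$, it is $\Sbit{d}$-hard to distinguish $\mu(\A)>\frac12$ from $\mu(\A)=0$.
\item For every $d\ge2$, it is $\Sbit{d}$-hard to distinguish $\mu(\A)=1$ from $\mu(\A)=0$.
\end{enumerate}
With an unrestricted number of priorities, both problems are $\Sbit{\poly}$-hard.
\end{theorem}

\begin{proof}
Fix a language in $\Sbit{d}$, where $d$ is a constant or a polynomial in $|w|$. From $w$, an exponential-time algorithm computes the sentence (\ref{eq:sentence}), the functions $G_i$ of Theorem~\ref{thm:encode}, and the circuits $F_i$ of Lemma~\ref{lem:monotone}. By Lemma~\ref{lem:succinct}, we can compute describers for the $F_i$ in polynomial time. For these describers, the functions $R_i$ of Lemma~\ref{lem:automaton} are
\[ R_i(z)=z_i+c_iz_i^2(1-z_i)G_i(z),\qquad c_i=\tfrac12\kappa_i\epsilon_i. \]
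Each of $1/\kappa_i$, $1/\epsilon_i$ and $1/\gamma$ is at most $\exp_3(\poly(|w|))$. So there is a fixed polynomial $p$ such that $\eta=1/\exp_3(p(|w|))$ satisfies $\eta\le c_i\gamma^4$ for all $i$.

Construct $\B_0$ and $\B_1$ for this $\eta$ by Corollary~\ref{cor:constants}, and then $\A$ by Lemma~\ref{lem:automaton}. By Lemma~\ref{lem:perturb}, the resulting system $P$ follows $G$ with margin $\gamma$. By Theorem~\ref{thm:encode}, $\mu(\A)>\frac12$ if $w$ is in the language, and $\mu(\A)=0$ otherwise. This proves part 1.

For part 2 we let one line of descent spawn infinitely many independent trials (cf.\ \cite{EMSY19}). Add a new initial state $q_*$ of priority $1$, whose transition on both letters is
\[ \bigl((0,q_*)\wedge(1,\top)\bigr)\ \vee\ \bigl((0,\top)\wedge(1,q_0)\bigr). \]
The new automaton accepts iff $\A$ accepts the subtree at $0^j1$ for some $j\ge0$. These subtrees are independent. So the new measure is $1$ if $\mu(\A)>0$, and $0$ otherwise.
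\end{proof}

\noindent {\bf Remark:} The restriction $d\ge2$ in part 2 is needed unless NEXPTIME equals EXPTIME. The language of a safety automaton is topologically closed, so it has measure $1$ only if it contains every tree, and this can be decided in EXPTIME.

\medskip

Without succinctness, the same encoding gives a lower bound for game automata.

\begin{corollary}
For game automata over $\{0,1\}$, it is PSPACE-hard to distinguish $\mu(\A)=1$ from $\mu(\A)=0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:encode} and Lemma~\ref{lem:monotone} to a quantified Boolean formula with $d\ge2$ blocks. Apply Lemma~\ref{lem:perturb} with $R_i=F_i$ and $\eta=2^{-2^n}$, for a sufficiently large but polynomially bounded $n$. The $P_i$ then have explicit monotone circuits of polynomial size.

Take a state of priority $d-1$ for each gate. A gate $\wedge$ or $\vee$ sends its arguments to the two children, with the same connective. A gate $\avg$ sends the argument selected by the current letter to the left child, in conjunction with $\top$ on the right. Constants become true and false. The input $z_j$ becomes a state $q_j$ of priority $j$, which in the same way sends the output gate of $P_j$ to the left child. By Theorem~\ref{thm:branching}, the acceptance probability from $q_0$ is coordinate $0$ of the nested solution of $P$. Finally, add an initial state $q_*$ of priority $1$ with transition $(0,q_*)\vee(1,q_0)$.
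\end{proof}

\section{Upper bound for alternating automata}

In this section we show that one block of real quantifiers per priority suffices. The quantified variables are joint distributions of several candidate solutions of the acceptance game on the same tree.

\begin{theorem}\label{thm:upper}
Given an alternating automaton $\A$ with $d$ priorities and a rational $p$, the problems of deciding whether $\mu(\A)>p$ and whether $\mu(\A)\ge p$ are in $\Sreal{d}$. With an unrestricted number of priorities they are in $\Sreal{\poly}$.
\end{theorem}

\begin{proof}
Let $Q_i$, $Q_{<i}$ and $Q_{\ge i}$ be the sets of states with the indicated priorities. For $A_0,A_1\subseteq Q$, let $\Delta(a,A_0,A_1)$ be the set of states $q$ such that $\mathrm{tr}(q,a)$ holds when $(e,q')$ is read as $q'\in A_e$. We identify a valuation of the acceptance game with a map $X$ from nodes to subsets of $Q$. In this proof, $\Sol_i$ refers to the system $\Gamma$ of that game.

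An {\em $i$-frame} consists of a finite set $V$ and maps $f:\Sigma\times V\times V\to V$ and $\chi:V\to2^Q$ such that
\[ \chi(f(a,v_0,v_1))\cap Q_{\ge i}=\Delta(a,\chi(v_0),\chi(v_1))\cap Q_{\ge i}. \]
Every $i$-frame is also an $(i+1)$-frame. A distribution $\pi$ on $V$ is {\em invariant} if $f(a,v_0,v_1)$ has law $\pi$ whenever $a$ is uniform, $v_0$ and $v_1$ have law $\pi$, and the three are independent. This is a system of quadratic equations in $\pi$.

An invariant $\pi$ defines a random pair $(t,\omega)$, its {\em process}, where $t$ is a uniformly random tree and $\omega$ maps nodes to $V$ (see \cite{AB05}). The law of the process is characterized by two properties:
\begin{enumerate}[label=(\alph*)]
\item $\omega(u)=f(t(u),\omega(u0),\omega(u1))$ for all $u$;
\item for each $k$, the values of $\omega$ at depth $k$ are independent with law $\pi$, and independent of the labels at smaller depths.
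\end{enumerate}
Indeed, these properties determine the law down to each depth, and invariance makes these laws consistent. They also show that the restrictions of $(t,\omega)$ to the subtrees at depth $k$ are independent copies of the process, independent of the labels at smaller depths.

For an $i$-frame, the valuation $X=\chi\circ\omega$ satisfies $X_j=\Gamma_j(X)$ for all $j\ge i$. Call an invariant $\pi$ {\em $i$-solved} if $X=\Sol_i(X_{<i})$ almost surely. Every invariant distribution is $d$-solved. For $i<d$, an $i$-solved distribution is also $(i+1)$-solved.

The {\em extension} of an $i$-frame is the $i$-frame on $V\times2^Q$ with $\chi'(v,A)=A$, in which $f'(a,(v_0,A_0),(v_1,A_1))=(v,A)$ is given by
\[ v=f(a,v_0,v_1),\qquad A=(\chi(v)\cap Q_{<i})\cup(\Delta(a,A_0,A_1)\cap Q_{\ge i}). \]

\begin{claim}\label{claim:solved}
Let $i<d$, and let $\pi$ be invariant for an $i$-frame. Then $\pi$ is $i$-solved iff both of the following hold.
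\begin{enumerate}
\item $\pi$ is $(i+1)$-solved.
\item Every invariant, $(i+1)$-solved distribution $\pi'$ of the extension with first marginal $\pi$ is supported on pairs $(v,A)$ with $A\cap Q_i\subseteq\chi(v)$ if $i$ is even, and with $\chi(v)\cap Q_i\subseteq A$ if $i$ is odd.
\end{enumerate}
\end{claim}

\begin{proof}
We treat even $i$. For odd $i$, reverse the inequalities. For the valuation $X$ of the process of $\pi$, let $\Phi(y)=\Gamma_i(\Sol_{i+1}(X_{<i},y))$.

Suppose that $\pi$ is $i$-solved. Then condition 1 holds, and $X_i$ is almost surely the greatest fixed point of $\Phi$. Let $\pi'$ be as in condition 2, with process $(t,(\omega,X'))$. By (a) and (b), the pair $(t,\omega)$ is the process of $\pi$. Almost surely $X'_{<i}=X_{<i}$, $X'=\Sol_{i+1}(X_{<i},X'_i)$ and $X'_i=\Gamma_i(X')$. So $X'_i$ is a fixed point of $\Phi$, and $X'_i\le X_i$. At the root, this is the required support condition.

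Conversely, suppose that conditions 1 and 2 hold, and let $Y=\Sol_i(X_{<i})$. By Proposition~\ref{prop:game}, $Y(u)$ is a measurable function, the same for all $u$, of the restriction of $(t,\omega)$ to the subtree at $u$. Hence $(t,(\omega,Y))$ satisfies (a) and (b) for the extension, with $\pi'$ the law of $(\omega,Y)$ at the root. This $\pi'$ is invariant and $(i+1)$-solved, and its first marginal is $\pi$. Condition 2, applied at every node, gives $Y_i\le X_i$ almost surely. By condition 1 and the equation $X_i=\Gamma_i(X)$, the valuation $X_i$ is a fixed point of $\Phi$, so also $X_i\le Y_i$. Therefore $X=\Sol_{i+1}(X_{<i},Y_i)=Y$.
\end{proof}

Claim~\ref{claim:solved} defines ``$\pi$ is $i$-solved'' recursively, by a formula over the reals. Each step adds one universal block, in front of an implication whose premise contains the formula for $i+1$. By induction, the formula for $i$ has a prenex form with $d-i$ blocks, the first of them universal.

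Now take the $0$-frame with $V=2^Q$, $f=\Delta$, and $\chi$ the identity. We show that $\mu(\A)>p$ iff
\begin{equation}\label{eq:final}
\exists\pi\ \Bigl(\pi\mbox{ is invariant and $1$-solved, and }\sum_{A\ni q_I}\pi(A)>p\Bigr).
\end{equation}
Let $X^*$ be the nested solution of $\Gamma$. The pair $(t,X^*)$ satisfies (a) and (b). So the law of $X^*$ at the root is invariant and $1$-solved, and for it the sum in (\ref{eq:final}) equals $\mu(\A)$. For any invariant $1$-solved $\pi$, the valuation $X_0$ is almost surely a fixed point of $y\mapsto\Gamma_0(\Sol_1(y))$. Hence $X_0\le X^*_0$ and $X=\Sol_1(X_0)\le X^*$, and the sum is at most $\mu(\A)$. This proves the equivalence, and also its version with $\ge$.

The sentence (\ref{eq:final}) has $d$ quantifier blocks, the first of them existential. The recursion produces at most $2^d$ subformulas, each over a frame with at most $2^{d|Q|}$ elements, and we may assume that $d\le|Q|+1$. So the sentence can be written in exponential time. Its matrix is a Boolean combination of polynomial inequalities with integer coefficients, which a test circuit can evaluate.
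\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give the following.

\begin{corollary}
For nondeterministic automata, and also for alternating automata, with $d$ priorities:
\begin{enumerate}
\item Deciding whether $\mu(\A)>0$ (for $d\ge1$), and deciding whether $\mu(\A)=1$ (for $d\ge2$), are both hard for $\Sbit{d}\supseteq\Sexp{d}$ and belong to $\Sreal{d}$.
\item If $d$ is part of the input, then both problems are hard for $\Sbit{\poly}\supseteq\mathrm{AEXP(poly)}$ and belong to $\Sreal{\poly}$.
\end{enumerate}
\end{corollary}

\end{document}
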